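\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\DeclareMathOperator{\sq}{Sq}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Repeated differentiation beyond $R$-diagonal elements]{Repeated differentiation and free convolution powers beyond $R$-diagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

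\begin{abstract}
Campbell, O'Rourke and Renfrew proved that the Brown measures of the fractional free convolution powers of an $R$-diagonal element describe, after a squaring of radii, the roots of high derivatives of random polynomials. We extend the correspondence between convolution powers and differentiation to every log-integrable operator, with no symmetry assumption. The polynomials have two variables, the derivatives are taken in random directions, and the roots on a fixed line converge almost surely to the Brown measure. We also find the exact scope of the two known correspondences in one variable. The one with squared radii holds precisely when the singular values of all translates of the operator are those of an $R$-diagonal element. The one without squaring holds precisely for affine images of self-adjoint elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

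Let $a$ be an element of a tracial $W^*$-probability space $(\M,\tau)$, and let $p$ be a projection of trace $\lambda\in(0,1]$ that is free from $a$. The \textbf{free compression} $\pi_\lambda(a)$ is the element $pap$ of the algebra $p\M p$, equipped with its normalized trace. Nica and Speicher \cite{NS96} showed that, for an integer $k$, the element $k\pi_{1/k}(a)$ has the $*$-distribution of a sum of $k$ free copies of $a$. We write $\mu_a$ for the Brown measure of $a$, and for real $k\ge1$ we set
\begin{equation}\label{eq:power}
\mu_a^{(k)}:=\mu_{k\pi_{1/k}(a)}.
\end{equation}
For self-adjoint $a$ this is the free convolution power $\mu_a^{\boxplus k}$. For $R$-diagonal $a$ it is the fractional power $\mu_a^{\oplus k}$, introduced in \cite{COR}, of the convolution of K\"osters and Tikhomirov \cite{KT}.

In these two cases the measures \eqref{eq:power} can be obtained by differentiating polynomials. Suppose that polynomials $p_n$ of degree $n$ have uniformly bounded real roots whose empirical distribution tends to $\mu$. Then the empirical root distribution of the $\lfloor tn\rfloor$-th derivative of $p_n((1-t)z)$ tends to $\mu^{\boxplus1/(1-t)}$ \cite{St,HK,AGP}. The $R$-diagonal case involves the map $\sq$ on rotationally invariant measures, which is the push-forward under $z\mapsto z|z|$.

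\begin{theorem}[Campbell--O'Rourke--Renfrew {\cite[Theorem 4.8]{COR}}]\label{thm:COR}
Let $p_n$ be random polynomials with independent coefficients as in Section \ref{sec:onevar}, with limiting root distribution $\mu$. Assume that $\mu=\sq\mu_b$ for an $R$-diagonal element $b$. For $t\in(0,1)$, the empirical root distribution of the $\lceil tn\rceil$-th derivative of $p_n((1-t)^2z)$ converges in probability to $\sq\mu_b^{(1/(1-t))}$.
\end{theorem}

The aim of this paper is to remove the restriction on the operator. The obstacle is that in general $\mu_a$ does not determine $\mu_a^{(k)}$, so the polynomials must record more than $\mu_a$. A second variable turns out to be enough. For $\theta=(\theta',\theta'')\in\C^2$ let $\partial_\theta:=\theta'\partial_z+\theta''\partial_w$. Throughout, $\theta_1,\theta_2,\dots$ are independent and uniform on the unit sphere of $\C^2$, and are independent of all other random objects. We put
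\[ D_k:=\partial_{\theta_k}\cdots\partial_{\theta_1}. \]
On polynomials in $z$ alone, $D_k$ is a scalar multiple of the usual $k$-th derivative. Here is a concrete instance of our result.

\begin{theorem}\label{thm:matrix}
Let $A_n$ be any $n\times n$ matrices of uniformly bounded norm that converge in $*$-distribution to $a$. Let $G_n,G_n'$ be independent $n\times n$ matrices with iid standard complex Gaussian entries, and let
\begin{equation}\label{eq:detmodel}
P_n(z,w):=\det\left(z-A_n+w\,G_n'G_n^{-1}\right).
\end{equation}
For every $t\in(0,1)$, the empirical root distribution of $z\mapsto(D_{\lceil tn\rceil}P_n)((1-t)z,0)$ converges weakly almost surely to $\mu_a^{(1/(1-t))}$.
\end{theorem}

Note that $P_n(z,0)$ is the characteristic polynomial of $A_n$, and that no squaring occurs. Our main result is Theorem \ref{thm:main}. It gives the same conclusion for every operator $a$ with $\tau(\log^+|a|)<\infty$, bounded or not, and for every sequence of polynomials of degree at most $n$, random or not, such that
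\[ \frac1n\log|P_n(z,w)|\longrightarrow\frac12\tau\log\left(|z-a|^2+|w|^2\right)\qquad\text{in }\Lloc(\C^2). \]
Such sequences exist for every $a$. In the setting of Theorem \ref{thm:matrix} they include Gaussian polynomials with independent coefficients.

Our second result shows that the one-variable correspondences cannot be pushed this far. Let $\mu$ be a rotationally invariant probability measure with radial quantile function $Q$. Following \cite{COR}, let $\mu^t$ be the rotationally invariant probability measure with radial quantile function
\begin{equation}\label{eq:flow}
x\mapsto\frac{(1-t)x}{(1-t)x+t}\,Q\big((1-t)x+t\big).
\end{equation}
In Theorem \ref{thm:COR}, $\mu^t$ is the limiting root distribution of the $\lceil tn\rceil$-th derivative of $p_n(z)$. After rescaling, the conclusion of that theorem is therefore the identity $\mu_{\pi_{1-t}(b)}=\sq^{-1}\mu^t$.

\begin{theorem}\label{thm:converse}
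Let $a$ be an operator affiliated with $\M$ with $\tau(\log^+|a|)<\infty$.
\begin{enumerate}[(1)]
\item Let $\mu$ be a rotationally invariant probability measure. The identity $\mu_{\pi_{1-t}(a)}=\sq^{-1}\mu^t$ holds for all $t\in(0,1)$ if and only if there is an $R$-diagonal $b$ such that $\mu=\sq\mu_b$ and $|z-a|$ has the same law as $|z-b|$ for every $z\in\C$.
\item Suppose $a$ is bounded. The following are equivalent.
\begin{enumerate}[(a)]
\item There are monic $p_n\in\C[z]$ of degree $n$, with uniformly bounded roots, such that the empirical root distribution of $p_n^{(\lfloor tn\rfloor)}$ tends to $\mu_{\pi_{1-t}(a)}$ for every $t\in[0,1)$.
\item $a=\alpha+\beta h$ with $\alpha,\beta\in\C$ and $h$ self-adjoint.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, the hypothesis on $\mu$ in Theorem \ref{thm:COR} is necessary. When it fails, no operator at all has compressions with Brown measures $\sq^{-1}\mu^t$. We do not know whether the condition in part (1) forces $a$ itself to be $R$-diagonal, and we do not treat sums of elements with different distributions.

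Sections \ref{sec:free} and \ref{sec:poly} contain background and a discussion of earlier work. In Section \ref{sec:main} we express $\mu_a^{(k)}$ through the maxima of a plurisubharmonic function over balls, and we use this to prove the main theorem. In Section \ref{sec:cons} we prove Theorem \ref{thm:converse}, recover the identity of Theorem \ref{thm:COR}, and work out an example. Standard facts on plurisubharmonic functions are collected in the appendix.

\section{Free probability theory background}\label{sec:free}

\subsection{The Brown measure and its regularized potential}

The trace $\tau$ is faithful and normal, and we enlarge $\M$ whenever we need further free elements. Let $\M^\Delta$ be the algebra of closed, densely defined operators $a$ affiliated with $\M$ for which $\tau(\log^+|a|)<\infty$. We write $|a|^2=a^*a$ and $L(a):=\tau(\log|a|)\in[-\infty,\infty)$. By \cite[Section 2]{HS07}, $L(xy)=L(x)+L(y)$ on $\M^\Delta$. Moreover, there is a unique probability measure $\mu_a$ with $\int\log^+|\zeta|\,d\mu_a(\zeta)<\infty$ and
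\[ L(z-a)=\int\log|z-\zeta|\,d\mu_a(\zeta),\qquad z\in\C. \]
This is the \textbf{Brown measure} of $a$. An element is \textbf{$R$-diagonal} if it has the $*$-distribution of $vh$, where $h\ge0$ and $v$ is a Haar unitary free from $h$.

For $q=(z,w)\in\C^2$ define the \textbf{regularized potential}
\[ u_a(q):=\tfrac12\tau\log\left(|z-a|^2+|w|^2\right). \]
It depends on $w$ only through $|w|$, and it decreases strictly to $u_a(z,0)=L(z-a)$ as $|w|\downarrow0$. The function $u_a(z,\cdot)$ determines the law of $|z-a|$, because its derivative gives the Stieltjes transform of $|z-a|^2$ on the negative axis.

We often restrict $u_a$ to the half-space $\U:=\C\times(0,\infty)\subset\R^3$, and $\nabla$ denotes the Euclidean gradient there. For $q=(z,\eps)\in\C\times\R$ put
\[ \Lambda(q):=\begin{pmatrix}i\eps&z\\ \bar z&i\eps\end{pmatrix},\qquad X_a:=\begin{pmatrix}0&a\\ a^*&0\end{pmatrix}, \]
so that $\Lambda(q)^*\Lambda(q)=|q|^2$. For bounded $a$, let $G_a(\beta):=(\mathrm{id}\otimes\tau)[(\beta-X_a)^{-1}]$ be the $M_2(\C)$-valued Cauchy transform, as in the Hermitian reduction method \cite{BSS}. For $q\in\U$ write $T_q:=(|z-a|^2+\eps^2)^{-1}$. A direct computation gives $\|(\Lambda(q)-X_a)^{-1}\|\le1/\eps$ and
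\begin{equation}\label{eq:grad}
\nabla u_a(q)=\big(\tau((z-a)T_q),\ \eps\tau(T_q)\big),\qquad G_a(\Lambda(q))=\Lambda(\nabla u_a(q))^*.
\end{equation}

\begin{lemma}\label{lem:u}
Let $a\in\M^\Delta$ and $a_N:=a\mathbf 1_{[0,N]}(|a|)$.
\begin{enumerate}[(1)]
\item On $\{w\ne0\}$ the function $u_a$ is real analytic, and $u_{a_N}\to u_a$ and $u_{\pi_\lambda(a_N)}\to u_{\pi_\lambda(a)}$ locally uniformly.
\item The function $u_a$ is plurisubharmonic on $\C^2$, and
\[ \log|w|\le u_a(q)\le\tfrac12\log(1+|q|^2)+u_a(0,1). \]
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of the generalized singular numbers $s_y$ of \cite{FK},
\[ u_a(q)=\frac12\int_0^1\log\big(s_y(z-a)^2+|w|^2\big)\,dy. \]
The bounds in (2) follow from $s_y(z-a)\le|z|+s_y(a)$ and the Cauchy--Schwarz inequality. The support of $a-a_N$ has trace $\delta_N\to0$, so for $y>\delta_N$,
\[ s_{y+\delta_N}(z-a)\le s_y(z-a_N)\le s_{y-\delta_N}(z-a). \]
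Also $s_y(z-a_N)\le|z|+s_y(a)$. Dominated convergence gives $u_{a_N}\to u_a$ pointwise on $\U$. By \eqref{eq:grad} and the Neumann series, the gradients $\nabla u_{a_N}$ extend holomorphically to a complex neighborhood of $\U$, with neighborhood and local bounds independent of $N$. Hence the convergence is locally uniform and the limit is real analytic. The same argument applies to the compressions, with $\delta_N/\lambda$ and $s_{\lambda y}(a)$ in place of $\delta_N$ and $s_y(a)$.

For bounded $a$ and $\delta>0$, consider the row $Z=(z-a,\ w,\ \delta)$ and $S=ZZ^*$. Along a complex line on which $Z$ has derivative $\dot Z$,
\[ \partial\bar\partial\,\tau\log S=\tau\big(S^{-1}\dot Z(1-Z^*S^{-1}Z)\dot Z^*\big)\ge0, \]
because $Z^*S^{-1}Z$ is a projection. So $u_a(z,(|w|^2+\delta^2)^{1/2})$ is plurisubharmonic. This extends to unbounded $a$ by (1), and we let $\delta\downarrow0$.
\end{proof}

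\subsection{Free compressions}

Let $a$ be bounded. The $M_2(\C)$-valued $R$-transform $R_a$ of $X_a$ is analytic near $0$. It satisfies
\begin{equation}\label{eq:RG}
G_a(\beta)^{-1}+R_a(G_a(\beta))=\beta,\qquad G_a\big(g^{-1}+R_a(g)\big)=g
\end{equation}
for invertible $\beta,g$ with $\|\beta^{-1}\|$ and $\|g\|$ small. Its term of degree $m-1$ is a fixed linear expression in the scalar free cumulants of order $m$ of $(a,a^*)$. See \cite[Chapters 9 and 10]{MS} for these facts. Passing from $a$ to $\pi_\lambda(a)$ multiplies those cumulants by $\lambda^{m-1}$ \cite[Theorem 14.10]{NS06}. Therefore
\begin{equation}\label{eq:Rscale}
R_{\pi_\lambda(a)}(g)=R_a(\lambda g).
\end{equation}

For an $R$-diagonal element $b\in\M^\Delta$ we have
\begin{equation}\label{eq:Rdiag}
\mu_{\pi_{1-t}(b)}=\sq^{-1}\big[(\sq\mu_b)^t\big],\qquad t\in(0,1).
\end{equation}
This is proved in \cite[Section 4]{COR}. The underlying $S$-transform formula was extended to unbounded $b$ by Kargin \cite[Theorems 1.6 and 1.7]{Kar}. We use \eqref{eq:Rdiag} only in the proof of Theorem \ref{thm:converse}.

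\section{Random polynomial theory background}\label{sec:poly}

\subsection{Polynomials in one variable}\label{sec:onevar}

The polynomials in Theorem \ref{thm:COR} are $p_n(z)=\sum_{k=0}^n\xi_kP_{k,n}z^k$. The $\xi_k$ are iid, non-degenerate and almost surely nonzero, with $\E\log(1+|\xi_0|)<\infty$. The numbers $|P_{k,n}|^{1/n}$ are uniformly approximated by the values at $k/n$ of a continuous profile that is positive on $[0,1)$. Kabluchko and Zaporozhets \cite{KZ} found the limiting root distribution from the Legendre transform of the logarithm of the profile. Feng and Yao \cite{FY} treated the derivatives, and the form \eqref{eq:flow} is due to Hoskins and Kabluchko \cite{HK}.

Later work has enlarged the class of polynomials and of differential operators. Hall, Ho, Jalowy and Kabluchko \cite{HHJK} studied the operators $z^\alpha(d/dz)^\beta$ and interpreted them through products of $R$-diagonal elements. The flow \eqref{eq:flow} has been established for certain deterministic polynomials \cite{NV,HP}, and for iid rotationally invariant roots by O'Rourke \cite{OR} and Jalowy \cite{Jal}. Jalowy's method also covers some non-symmetric laws. To our knowledge, the measures \eqref{eq:power} have been related to differentiation only for self-adjoint and for $R$-diagonal elements.

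\subsection{Polynomials in two variables}

\begin{definition}
A sequence of polynomials $P_n\in\C[z,w]$ with $\deg P_n\le n$ is \textbf{adapted} to $a\in\M^\Delta$ if $\frac1n\log|P_n|\to u_a$ in $\Lloc(\C^2)$.
\end{definition}

This is the analogue of prescribing a limiting root distribution. Treating the regularization parameter as a complex variable is an idea found in the work of Burda, Grela, Nowak, Tarnowski and Warcho{\l} \cite{BGNTW}. Realizing the regularization by adding a ratio of Gaussian matrices, as in \eqref{eq:detmodel}, goes back in its free form to Haagerup and Schultz \cite{HS09}.

\begin{proposition}\label{prop:adapted}
Every $a\in\M^\Delta$ has an adapted sequence. If $A_n$ and $a$ are as in Theorem \ref{thm:matrix}, then the polynomials \eqref{eq:detmodel} are almost surely adapted to $a$. So are the polynomials
\begin{equation}\label{eq:gaussmodel}
P_n(z,w)=\sum_{\substack{I,J\subset\{1,\dots,n\}\\|I|=|J|}}\xi_{I,J}\,w^{n-|I|}\det(z-A_n)_{I,J},
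\end{equation}
where the coefficients $\xi_{I,J}$ are iid standard complex Gaussians.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:u}, $u_a$ is the potential on $\C^2$ of a closed positive $(1,1)$-current of mass one on $\C\mathbb P^2$. Every such current is a weak limit of currents $d_j^{-1}[F_j=0]$, with $F_j$ homogeneous of degree $d_j$ \cite{Dem,Gue}. Multiplying the $F_j$ by constants, we obtain $d_j^{-1}\log|F_j(1,z,w)|\to u_a$ in $\Lloc$. Now take $P_n=F_j(1,z,w)^{\lfloor n/d_j\rfloor}$, where $j=j(n)\to\infty$ so slowly that $d_j=o(n)$.

For the two random models, fix $q$ with $w\neq0$ and let $Z$ be the $n\times2n$ matrix $(z-A_n,\ w)$. Convergence in $*$-distribution gives $\frac1{2n}\log\det ZZ^*\to u_a(q)$. Let
\[ Y_n:=\log|P_n(q)|-\tfrac12\log\det ZZ^*. \]
In \eqref{eq:gaussmodel}, $P_n(q)$ is Gaussian with variance $\det ZZ^*$ by the Cauchy--Binet formula. So $Y_n$ has a fixed law with finite variance. In \eqref{eq:detmodel}, we have $Y_n=\log|\det\widetilde G_n|-\log|\det G_n|$, where
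\[ \widetilde G_n=(ZZ^*)^{-1/2}\big((z-A_n)G_n+wG_n'\big) \]
has the same law as $G_n$. Since $|\det G_n|^2$ is distributed as a product of independent Gamma variables with parameters $1,\dots,n$, we get $\E Y_n^2=O(\log n)$.

In both cases $Y_n/n\to0$ almost surely, by Chebyshev's inequality and the Borel--Cantelli lemma. By Fubini's theorem, almost surely $\frac1n\log|P_n|\to u_a$ almost everywhere. Lemma \ref{lem:psh}(4) finishes the proof.
\end{proof}

\section{The fractional free convolution for arbitrary elements}\label{sec:main}

\subsection{Convolution powers and maxima over balls}

Let $B(q,r)$ be the closed Euclidean ball in $\C^2$. For $a\in\M^\Delta$, $r>0$ and $t\in(0,1)$ define
\[ m_a(q,r):=\max_{B(q,r)}u_a,\qquad W_t(q):=\inf_{r>0}\big(m_a(q,r)-t\log r\big). \]
Let $H(t):=-t\log t-(1-t)\log(1-t)$. For an adapted sequence, $W_t(q)$ is the exponential rate of the best Cauchy estimate on balls for the Taylor coefficients of order $tn$ at $q$. The next proposition identifies it with the potential of the compression.

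\begin{proposition}\label{prop:formula}
For all $a\in\M^\Delta$, $t\in(0,1)$ and $q\in\C^2$,
\begin{equation}\label{eq:formula}
W_t(q)=(1-t)\,u_{\pi_{1-t}(a)}(q)+H(t).
\end{equation}
\end{proposition}

The proof uses two lemmas. The first contains the special property of $u_a$ on which the paper rests. For a general plurisubharmonic function, the maximum over a ball need not be differentiable in the radius.

\begin{lemma}\label{lem:max}
For every $q\in\C^2$, the function $m_a(q,r)$ is convex in $\log r$ and concave in $r^2$. Hence it is continuously differentiable in $r$. The slope $\sigma_q(r):=r\partial_rm_a(q,r)$ is nondecreasing and tends to $1$ as $r\to\infty$. It tends to $0$ as $r\to0$ if $u_a(q)>-\infty$. Finally, $m_a$ is jointly continuous in $(q,r)$.
\end{lemma}

\begin{proof}
Convexity in $\log r$ holds for every plurisubharmonic function. It gives continuity in $r$. Joint continuity then follows from $m_a(q',r)\le m_a(q,r+|q-q'|)$.

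We may assume that $q=(z,\eps)$ with $\eps\ge0$. Since $u_a$ increases with $|w|$,
\begin{equation}\label{eq:hemisphere}
m_a(q,\sqrt y)=\max_{v\in\C,\ |v|^2\le y}u_a\big(z+v,\ \eps+\sqrt{y-|v|^2}\big).
\end{equation}
Suppose first that $a$ is bounded and $\eps>0$. The function being maximized is one half of $\tau\log$ of the operator
\[ |z-a|^2+\bar v(z-a)+v(z-a)^*+y+\eps^2+2\eps\sqrt{y-|v|^2}\ \ge\ \eps^2. \]
On the convex set $\{(v,y):|v|^2\le y\}$, this operator is an affine function of $(v,y)$ plus a concave scalar function. Since $\tau\log$ is concave and increasing, the function being maximized is jointly concave in $(v,y)$. Its maximum over $v$ is therefore concave in $y$. Concavity passes to unbounded $a$ by Lemma \ref{lem:u}(1) and \eqref{eq:hemisphere}, and to $\eps=0$ by continuity.

By convexity in $\log r$, the left derivative in $r$ is at most the right derivative. Concavity in $r^2$ gives the reverse inequality. So $m_a(q,\cdot)$ is differentiable, and by convexity its derivative is continuous. The limits of the slope follow from $m_a(q,r)=\log r+O(1)$ as $r\to\infty$, which is a consequence of Lemma \ref{lem:u}(2), and from $m_a(q,r)\ge u_a(q)$.
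\end{proof}

The first identity of the next lemma is a case of the subordination for operator-valued convolution powers due to Anshelevich, Belinschi, F\'evrier and Nica \cite[Section 8]{ABFN}. We need it on an explicit domain, so we include a proof. The map $\Psi$ is the three-dimensional counterpart of the characteristic map for ordinary differentiation that appears in \cite{HHJK,MR}.

\begin{lemma}\label{lem:sub}
Let $a$ be bounded, $t\in(0,1)$ and $\lambda=1-t$. For $\omega\in\U$ define
\[ \Psi(\omega):=\omega-t\,\frac{\nabla u_a(\omega)}{|\nabla u_a(\omega)|^2}. \]
Whenever $\Psi(\omega)\in\U$, we have
\begin{align}
\lambda(\nabla u_{\pi_\lambda(a)})(\Psi(\omega))&=\nabla u_a(\omega),\label{eq:sub}\\
\lambda u_{\pi_\lambda(a)}(\Psi(\omega))&=u_a(\omega)-t\log|\omega-\Psi(\omega)|-H(t).\label{eq:subpot}
\end{align}
\end{lemma}

\begin{proof}
We first show that the open set $\Omega:=\{\omega\in\U:\Psi(\omega)\in\U\}$ is connected. Write $\omega=(\zeta,\eta)$, $T=T_\omega$ and $\gamma=\nabla u_a(\omega)$. By \eqref{eq:grad}, $\omega\in\Omega$ if and only if $|\gamma|^2/\tau(T)>t$. Using $\tau(|\zeta-a|^2T)+\eta^2\tau(T)=1$, we find
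\[ \frac{|\gamma|^2}{\tau(T)}=\frac{|\tau((\zeta-a)T)|^2}{\tau(T)}+\eta^2\tau(T)=1-\min_{c\in\C}\tau\big((c-a)T(c-a)^*\big). \]
The right side is nondecreasing in $\eta$, because $T$ decreases. It is at least $1-\|a\|^2/\eta^2$. Thus $\Omega$ is stable under increasing $\eta$ and contains all points with $\eta^2>\|a\|^2/\lambda$. So it is connected.

Let $\eta$ be large and put $g=G_a(\Lambda(\omega))=\Lambda(\gamma)^*$. Then $g^{-1}=\Lambda(\gamma/|\gamma|^2)$. By \eqref{eq:RG} and \eqref{eq:Rscale},
\[ (g/\lambda)^{-1}+R_{\pi_\lambda(a)}(g/\lambda)=\lambda g^{-1}+R_a(g)=\Lambda(\omega)-tg^{-1}=\Lambda(\Psi(\omega)). \]
Hence $G_{\pi_\lambda(a)}(\Lambda(\Psi(\omega)))=g/\lambda$, which is \eqref{eq:sub}. Both sides of \eqref{eq:sub} are real analytic on $\Omega$, so the identity holds throughout $\Omega$.

Now let $F(\omega):=\lambda u_{\pi_\lambda(a)}(\Psi)-u_a(\omega)+t\log|\omega-\Psi|$. Since $t(\omega-\Psi)/|\omega-\Psi|^2=\gamma$, equation \eqref{eq:sub} gives
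\[ dF=\gamma\cdot d\Psi-\gamma\cdot d\omega+\gamma\cdot(d\omega-d\Psi)=0. \]
So $F$ is constant on $\Omega$. For $\omega=(0,\eta)$ with $\eta\to\infty$ we have $\Psi(\omega)=\lambda\omega+o(\eta)$, and hence $F(\omega)\to\lambda\log\lambda+t\log t=-H(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
First let $a$ be bounded and $q\in\U$. By Lemma \ref{lem:max} there is an $r$ with $\sigma_q(r)=t$, and this $r$ attains the infimum defining $W_t(q)$. By \eqref{eq:hemisphere}, the maximum $m_a(q,r)$ is attained at a point $\omega\in\U$ with $|\omega-q|=r$. Hence $\nabla u_a(\omega)=\kappa(\omega-q)$ for some real $\kappa$.

The function $\rho\mapsto u_a(q+\rho(\omega-q)/r)$ lies below $m_a(q,\rho)$ and agrees with it at $\rho=r$. Comparing derivatives gives $\kappa r=t/r$. Thus $\nabla u_a(\omega)=t(\omega-q)/r^2$, which means that $\Psi(\omega)=q$. Now \eqref{eq:subpot} is exactly \eqref{eq:formula}.

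Next let $a\in\M^\Delta$ and $q\in\U$. By Lemma \ref{lem:u}(1) and \eqref{eq:hemisphere}, the convex functions $s\mapsto m_{a_N}(q,e^s)-ts$ converge pointwise to $m_a(q,e^s)-ts$. The limit tends to $+\infty$ as $s\to\pm\infty$, so the infima converge. The right side of \eqref{eq:formula} converges by Lemma \ref{lem:u}(1).

Finally, as $\eps\downarrow0$, $m_a((z,\eps),r)$ decreases to $m_a((z,0),r)$ and $u_{\pi_{1-t}(a)}(z,\eps)$ decreases to $u_{\pi_{1-t}(a)}(z,0)$. The infima over $\eps$ and over $r$ commute, so \eqref{eq:formula} holds for $w=0$. Both sides depend on $w$ only through $|w|$, so it holds everywhere.
\end{proof}

\subsection{Brown measures from repeated differentiation}

We can now state the main result. Together with Proposition \ref{prop:adapted}, it implies Theorem \ref{thm:matrix}.

\begin{theorem}\label{thm:main}
Let $a\in\M^\Delta$. Let $(P_n)$ be deterministic and adapted to $a$, or random and almost surely adapted to $a$. Almost surely, the following statements hold for every $t\in(0,1)$ and every sequence of integers with $k_n/n\to t$.
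\begin{enumerate}[(1)]
\item The polynomial $z\mapsto(D_{k_n}P_n)((1-t)z,0)$ has degree $(1-t+o(1))n$, and its empirical root distribution converges weakly to $\mu_a^{(1/(1-t))}$.
\item In $\Lloc(\C^2)$, and also in $\Lloc$ of the line $\{w=0\}$,
\[ \frac1n\log\frac{e^{k_n/2}\,|D_{k_n}P_n|}{k_n!}\longrightarrow(1-t)\,u_{\pi_{1-t}(a)}+H(t). \]
\end{enumerate}
\end{theorem}

By (2), the differentiated polynomials are adapted to $\pi_{1-t}(a)$ once they are normalized and indexed by $n-k_n$. So differentiation in two variables follows the whole regularized potential of the compression.

By conditioning, we may assume that $(P_n)$ is deterministic. We write $u=u_a$ and $m=m_a$. The size of the homogeneous Taylor term of order $j$ at $q$ is
\[ c_{n,j}(q):=\max_{|\xi|=1}\frac{|\partial_\xi^jP_n(q)|}{j!}. \]
The proof has a deterministic part and a probabilistic part.

\begin{proposition}\label{prop:taylor}
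If $k_n/n\to t\in(0,1)$, then $\frac1n\log c_{n,k_n}\to W_t$ in $\Lloc(\C^2)$ and in $\Lloc$ of the line $\{w=0\}$.
\end{proposition}

\begin{lemma}\label{lem:random}
Almost surely, the following statements hold.
\begin{enumerate}[(1)]
\item There are $\eps_n\to0$ such that $|D_kP_n(q)|\le e^{\eps_nn-k/2}\,k!\,c_{n,k}(q)$ for all $q\in\C^2$ and $k\le n$.
\item For almost every $q\in\C^2$, and for almost every $q\in\C\times\{0\}$, and for each $\delta>0$, we have $|D_kP_n(q)|\ge e^{-\delta n-k/2}\,k!\,c_{n,k}(q)$ for all large $n$ and all $k\le n$.
\end{enumerate}
\end{lemma}

Adaptedness says nothing directly about the line $\{w=0\}$, on which $P_n$ may even vanish identically. To reach this line we need one more lemma.

\begin{lemma}\label{lem:generic}
Fix $t\in(0,1)$. For almost every $z\in\C$, we have $u(z,0)>-\infty$, and $u(z,r)<m((z,0),r)$ for every $r$ with $\sigma_{(z,0)}(r)=t$.
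\end{lemma}

\begin{proof}
Put $\chi(z,\eta):=\eta\,\partial_\eta u(z,\eta)=\tau(\eta^2T_{(z,\eta)})$. Let $O$ be the open set of $z$ such that $\chi(z,\eta)<t$ for some $\eta>0$. Outside $O$ we have $u(z,0)=-\infty$. So the complement of $O$ is a closed polar set, and $O$ is connected and has full measure \cite[Chapter 3]{Ran}.

For $z\in O$ we have $z-a\ne0$. Hence $\partial_\eta\chi>0$, and $\chi\to1$ as $\eta\to\infty$. So there is a unique $\eta(z)$ with $\chi(z,\eta(z))=t$, and it is real analytic on $O$. The function
\[ V(z):=u(z,\eta(z))-t\log\eta(z) \]
is real analytic, with gradient $(\nabla_zu)(z,\eta(z))$. For large $|z|$, the law of $|z-a|$ gives mass at least $1-t$ to $[|z|/2,\infty)$. Then $V(z)\ge(1-t)\log(|z|/2)$. Thus $V$ is not constant, and its critical points form a null set.

Suppose that $z\in O$, $\sigma_{(z,0)}(r)=t$ and $u(z,r)=m((z,0),r)$. Then $(z,r)$ maximizes $u$ on the sphere of radius $r$ about $(z,0)$, so $(\nabla_zu)(z,r)=0$. Also $u(z,\cdot)$ touches $m((z,0),\cdot)$ from below at $r$, so $\chi(z,r)=t$. Hence $z$ is a critical point of $V$.
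\end{proof}

As in \cite{KZ}, the proof of Proposition \ref{prop:taylor} compares a maximum modulus with a largest Taylor term through a Legendre transform. Subsequential limits of potentials are also combined with Cauchy estimates in \cite{Zhu}, for derivatives of order $o(n)$ in one variable.

\begin{proof}[Proof of Proposition \ref{prop:taylor}]
Let $g_n:=\frac1n\log c_{n,k_n}$. It is plurisubharmonic on $\C^2$ and subharmonic on the line, where we allow the constant $-\infty$. Cauchy's estimate and Taylor's formula give
\begin{equation}\label{eq:cauchy}
\max_jc_{n,j}(q)r^j\le\max_{B(q,r)}|P_n|\le(n+1)\max_jc_{n,j}(q)r^j.
\end{equation}
By Lemma \ref{lem:psh}(2), $\frac1n\log\max_{B(q,r)}|P_n|\to m(q,r)$. So the $g_n$ are locally uniformly bounded above, and $\limsup g_n(q)\le W_t(q)$ for every $q$.

By Lemma \ref{lem:psh}(1), every subsequence has a further subsequence along which $g_n\to\varphi$ on $\C^2$ and $g_n(\cdot,0)\to\varphi_0$ on $\C$. Each limit is either (pluri)subharmonic, with convergence in $\Lloc$, or is $-\infty$, with locally uniform convergence. We have $\varphi\le W_t$ and $\varphi_0\le W_t(\cdot,0)$ almost everywhere. It remains to prove the reverse inequalities almost everywhere.

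\emph{Step 1: the largest term.} Fix $q$ with $u(q)>-\infty$. For $s\in[t,1)$, let $r_s$ be the largest $r$ with $\sigma_q(r)=s$. By Lemma \ref{lem:max}, as $s\downarrow t$ we have $r_s\downarrow r_t$ and
\[ W_s(q)=m(q,r_s)-s\log r_s\to W_t(q). \]
Fix $s>t$, and let $j_n$ maximize $c_{n,j}(q)r_s^j$. By \eqref{eq:cauchy}, $\frac1n\log(c_{n,j_n}(q)r_s^{j_n})\to m(q,r_s)$. By \eqref{eq:cauchy} again, any limit point $s'$ of $j_n/n$ satisfies
\[ m(q,r)\ge m(q,r_s)+s'\log(r/r_s)\qquad\text{for all }r>0. \]
Since $m(q,\cdot)$ is differentiable, $s'=s$. Therefore
\begin{equation}\label{eq:largest}
\frac{j_n}n\to s,\qquad\frac1n\log c_{n,j_n}(q)\to W_s(q).
\end{equation}
Put $d_n:=j_n-k_n$, which is positive for large $n$.

\emph{Step 2: the lower bound on $\C^2$.} Apply Cauchy's estimate of order $d_n$ to $x\mapsto(\partial_\xi^{k_n}P_n)(q+x\xi)$. Since $d_n!\,k_n!\le j_n!$, this gives
\[ c_{n,j_n}(q)\le\delta^{-d_n}\max_{B(q,\delta)}c_{n,k_n},\qquad\delta>0. \]
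By \eqref{eq:largest} and Lemma \ref{lem:psh}(1), $W_s(q)\le-(s-t)\log\delta+\max_{B(q,\delta)}\varphi$. Let $s\downarrow t$ and then $\delta\downarrow0$. Upper semicontinuity gives $W_t(q)\le\varphi(q)$.

\emph{Step 3: the lower bound on the line.} Let $q=(z,0)$ with $z$ as in Lemma \ref{lem:generic}. Define
\[ p_{i,l}(z):=\frac{\partial_z^i\partial_w^lP_n(z,0)}{i!\,l!},\qquad
\beta_{i,l}:=\max_{|\xi|=1}|\xi_1^i\xi_2^l|=\left(\frac{i^il^l}{(i+l)^{i+l}}\right)^{1/2}. \]
Cauchy's estimate on a torus contained in the unit sphere gives, for every $z'$,
\begin{equation}\label{eq:monomial}
\max_{i+l=j}\beta_{i,l}|p_{i,l}(z')|\le c_{n,j}(z',0)\le(j+1)\max_{i+l=j}\beta_{i,l}|p_{i,l}(z')|.
\end{equation}
Let $(i_n,l_n)$ attain this maximum for $j=j_n$ and $z'=z$.

We claim that, if $s$ is close enough to $t$, then $i_n\ge d_n$ for all large $n$. Suppose that $i_n<d_n$ infinitely often, and put $\rho_s:=r_s\sqrt{(s-t)/t}$. For large such $n$ we have $i_n/j_n\le(s-t)/t$, so
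\[ \beta_{i_n,l_n}|p_{i_n,l_n}(z)|\,r_s^{j_n}\le|p_{i_n,l_n}(z)|\,\rho_s^{i_n}r_s^{l_n}\le\max_{|v|\le\rho_s,\ |w|\le r_s}|P_n(z+v,w)|. \]
By \eqref{eq:largest}, \eqref{eq:monomial} and Lemma \ref{lem:psh}(1), it follows that
\[ m(q,r_s)\le\max_{|v|\le\rho_s}u(z+v,r_s). \]
If this happened for a sequence $s\downarrow t$, we would get $m(q,r_t)\le u(z,r_t)$, contrary to Lemma \ref{lem:generic}. This proves the claim.

We may therefore remove $d_n$ derivatives in the variable $z$ alone. Dropping the index $n$, we have $p_{i,l}=\frac{(i-d)!}{i!}p_{i-d,l}^{(d)}$ and $\beta_{i,l}\le\beta_{i-d,l}$. Cauchy's estimate in $z$ and \eqref{eq:monomial} give
\[ c_{n,j_n}(z,0)\le(n+1)\,\delta^{-d_n}\max_{|z'-z|\le\delta}c_{n,k_n}(z',0). \]
As in Step 2, we conclude that $W_t(z,0)\le\varphi_0(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
Let $F$ be the symmetric $k$-linear form given by the $k$-th derivative of $P_n$ at $q$. Then $D_kP_n(q)=F(\theta_1,\dots,\theta_k)$ and
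\[ \|F\|:=\max_{|\xi|=1}|F(\xi,\dots,\xi)|=k!\,c_{n,k}(q). \]
For a unit vector $\xi$, the variable $|\xi^*\theta_1|^2$ is uniform on $[0,1]$. In particular $\E\log|\xi^*\theta_1|=-1/2$.

(1) Let $d\xi$ be the uniform probability measure on the unit sphere. By Schur's lemma, $(k+1)\int\xi^{\otimes k}(\xi^{\otimes k})^*d\xi$ is the projection onto the symmetric tensors. Hence
\[ |F(\theta_1,\dots,\theta_k)|=(k+1)\left|\int F(\xi,\dots,\xi)\prod_{i=1}^k\xi^*\theta_i\,d\xi\right|\le(k+1)\|F\|\max_{|\xi|=1}\prod_{i=1}^k|\xi^*\theta_i|. \]
For $\eta>0$, the functions $\theta\mapsto\log\max(|\xi^*\theta|,\eta)$ with $|\xi|=1$ form a compact family of continuous functions on the sphere. So the strong law of large numbers holds uniformly over this family. Their common mean tends to $-1/2$ as $\eta\downarrow0$. Thus, almost surely, the last maximum is at most $e^{-k/2+o(k)}$. This bound does not involve $F$, and (1) follows.

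(2) Fix $q$, $n$ and $k\le n$. We may assume that $\|F\|>0$, and we let $\xi$ attain $\|F\|$. For a linear form $\ell$ and $0<s\le1$,
\[ \E|\ell(\theta_1)|^{-s}=\frac{\|\ell\|^{-s}}{1-s/2}\le e^{s/2+s^2/4}\,|\ell(\xi)|^{-s}. \]
Applying this to one argument of $F$ at a time, we get
\[ \E|F(\theta_1,\dots,\theta_k)|^{-s}\le e^{k(s/2+s^2/4)}\|F\|^{-s}. \]
For $0<\delta\le1/2$, Markov's inequality with $s=2\delta$ gives
\[ \Prob\left(|F(\theta_1,\dots,\theta_k)|<e^{-\delta n-k/2}\|F\|\right)\le e^{-\delta^2n}. \]
These bounds are summable over all pairs $k\le n$. Now (2) follows from the Borel--Cantelli lemma for rational $\delta$, and from Fubini's theorem on $\C^2$ and on the line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of Lemma \ref{lem:random}, which does not depend on $t$ or $(k_n)$. Let $f_n$ be the left side in (2). By Lemma \ref{lem:random} and Proposition \ref{prop:taylor}, the $f_n$ are locally uniformly bounded above. They also converge to $W_t$ locally in measure, both on $\C^2$ and on the line. By Lemma \ref{lem:psh}(3) they converge in $\Lloc$. Proposition \ref{prop:formula} identifies the limit, and this proves (2).

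Now apply $\frac1{2\pi}$ times the Laplacian on the line. The root counting measure of $(D_{k_n}P_n)(\cdot,0)$, divided by $n$, converges vaguely to $(1-t)\mu_{\pi_{1-t}(a)}$. Its mass is at most $(n-k_n)/n$, which tends to $1-t$. So the masses converge to $1-t$ and the convergence is weak. Dividing the roots by $1-t$ gives (1).
\end{proof}

\section{Consequences and an example}\label{sec:cons}

\subsection{What the convolution powers determine}

Formula \eqref{eq:formula} can be inverted. If $u_a(z,0)>-\infty$, then Lemma \ref{lem:max} and Legendre duality give
\begin{equation}\label{eq:dual}
m_a((z,0),r)=\sup_{0<t<1}\big(W_t(z,0)+t\log r\big).
\end{equation}
The next lemma recovers $u_a$ from its maxima over balls centered on the line $\{w=0\}$.

\begin{lemma}\label{lem:touch}
Let $a\in\M^\Delta$ and $\omega=(\zeta,\eta)\in\U$. Put $z:=\tau(aT_\omega)/\tau(T_\omega)$ and $r:=|\omega-(z,0)|$. Then $u_a(\omega)=m_a((z,0),r)$. If $(\zeta',w')$ is another point where this maximum is attained, then $|\zeta'-a|^2+|w'|^2=|\zeta-a|^2+\eta^2$.
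\end{lemma}

\begin{proof}
Write $T=T_\omega$. For $(\zeta',w')\in B((z,0),r)$, the operator
\[ S:=T^{1/2}\big(|\zeta'-a|^2+|w'|^2\big)T^{1/2} \]
is positive and bounded, because $aT^{1/2}$ is bounded. It equals $1$ when $(\zeta',w')=\omega$. Expanding and using the definition of $z$, we find
\[ \tau(S)-1=\tau(T)\big(|\zeta'-z|^2+|w'|^2-r^2\big)\le0. \]
Therefore
\[ 2u_a(\zeta',w')-2u_a(\omega)=L(S)\le\tau(S)-1\le0. \]
Since $\log x<x-1$ for $x\ne1$, equality forces $S=1$.
\end{proof}

\begin{corollary}\label{cor:determine}
For $a,b\in\M^\Delta$, we have $\mu_a^{(k)}=\mu_b^{(k)}$ for all $k>1$ if and only if $u_a=u_b$. Equivalently, $|z-a|$ and $|z-b|$ have the same law for every $z\in\C$.
\end{corollary}

\begin{proof}
The ``if'' part follows from \eqref{eq:formula}. Conversely, by \eqref{eq:formula} the measures $\mu_a^{(k)}$ determine $W_t(z,0)$ for all $t$ and $z$. By \eqref{eq:dual} they determine $m_a((z,0),r)$ for almost every $z$, and then for every $z$ by continuity. Finally, Lemma \ref{lem:touch} gives
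\[ u_a(\omega)=\min_{z\in\C}m_a\big((z,0),|\omega-(z,0)|\big),\qquad\omega\in\U.\qedhere \]
\end{proof}

So the information carried by an adapted sequence is exactly what is needed to determine the convolution powers.

\subsection{The scope of the correspondences in one variable}

\begin{proof}[Proof of Theorem \ref{thm:converse}(1)]
The ``if'' part follows from \eqref{eq:Rdiag} and Corollary \ref{cor:determine}.

Suppose now that $\mu_{\pi_{1-t}(a)}=\sq^{-1}\mu^t$ for all $t$. These measures are rotationally invariant. Applying Corollary \ref{cor:determine} to $a$ and $e^{i\phi}a$, we see that $u_a(z,w)$ depends only on $|z|$ and $|w|$. So at $\omega=(0,\eta)$ the gradient of $u_a$ is a positive multiple of $(0,1)$. It is also normal to the sphere in Lemma \ref{lem:touch}, so that sphere is centered at the origin. Thus $m_a(0,\eta)=u_a(0,\eta)$ for all $\eta>0$, and \eqref{eq:formula} at $q=0$ reads
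\begin{equation}\label{eq:origin}
(1-t)L(\pi_{1-t}(a))=\inf_{\eta>0}\big(u_a(0,\eta)-t\log\eta\big)-H(t).
\end{equation}
The right side depends only on the law of $|a|$. On the other hand, let $Q$ be the radial quantile function of $\mu$. Since $L$ is the mean of $\log|z|$ under the Brown measure, \eqref{eq:flow} gives
\begin{equation}\label{eq:origin2}
2(1-t)L(\pi_{1-t}(a))=\int_t^1\log Q(y)\,dy+\int_t^1\log\frac{y-t}y\,dy.
\end{equation}

Let $b:=v|a|$, where $v$ is a Haar unitary free from $a$. Let $Q_b$ be the radial quantile function of $\sq\mu_b$. By \eqref{eq:Rdiag}, equations \eqref{eq:origin} and \eqref{eq:origin2} also hold with $b$ and $Q_b$ in place of $a$ and $Q$. Since $|b|=|a|$, we obtain
\[ \int_t^1\log Q(y)\,dy=\int_t^1\log Q_b(y)\,dy\qquad\text{for all }t\in(0,1). \]
If the common value is $-\infty$, then both quantile functions vanish on $(0,t]$. On the range of $t$ where it is finite, we may differentiate. Hence $Q=Q_b$ almost everywhere, that is, $\mu=\sq\mu_b$. By \eqref{eq:Rdiag}, all compressions of $a$ and $b$ now have the same Brown measures, and Corollary \ref{cor:determine} finishes the proof.
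\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(2)]
That (b) implies (a) follows from the real-rooted theorem \cite[Section 3]{AGP} by an affine change of variable.

Assume (a). By the Gauss--Lucas theorem, the roots of all derivatives lie in a fixed disk. So weak convergence of root distributions gives convergence of potentials in $\Lloc(\C)$. Let $k=\lfloor tn\rfloor$ with $t\in(0,1)$. The leading coefficient of $p_n^{(k)}/k!$ is $\binom nk=e^{nH(t)+o(n)}$. Hence, by \eqref{eq:formula},
\[ \frac1n\log|p_n|\to u_a(\cdot,0),\qquad\frac1n\log\frac{|p_n^{(k)}|}{k!}\to W_t(\cdot,0). \]
Let $M(z,r):=\max_{|v|\le r}u_a(z+v,0)$. It is continuous in $(z,r)$, for the same reason as $m_a$. Cauchy's estimate and Lemma \ref{lem:psh}(1) give $W_t(z,0)\le M(z,r)-t\log r$ for almost every $z$. We take the supremum over rational $t$ and use \eqref{eq:dual} and continuity. This gives
\[ m_a((z,0),r)\le M(z,r)\qquad\text{for all }z\in\C,\ r>0. \]
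So on every ball centered on the line $\{w=0\}$, the maximum of $u_a$ is attained on that line.

Apply this to the ball given by Lemma \ref{lem:touch} for $\omega=(0,1)$. We obtain $\zeta'\in\C$ with $|\zeta'-a|^2=|a|^2+1$. Then $\zeta'\ne0$, and $\bar\zeta'a+\zeta'a^*$ is a scalar. Thus $\bar\zeta'a$ is a scalar plus $i$ times a self-adjoint element, which is (b).
\end{proof}

\begin{remark}
The identity \eqref{eq:Rdiag} behind Theorem \ref{thm:COR} is the restriction of Lemma \ref{lem:sub} to the axis $z=0$. Let $b\ne0$ be bounded and $R$-diagonal, and let $\lambda=1-t$. For $\eta>0$ put $x=\eta\,\partial_\eta u_b(0,\eta)$. The Haagerup--Larsen formula \cite[Theorem 4.4]{HL} says that the radial quantile of $\sq\mu_b$ at level $x$ is $\eta^2(1-x)/x$.

If $x>t$, then $\Psi(0,\eta)=(0,\eps)$ with $\eps=\eta(x-t)/x$. By \eqref{eq:sub}, the number $x'=\eps\,\partial_\eps u_{\pi_\lambda(b)}(0,\eps)$ satisfies $x=\lambda x'+t$. Since $\pi_\lambda(b)$ is again $R$-diagonal, the radial quantile of $\sq\mu_{\pi_\lambda(b)}$ at level $x'$ is
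\[ \eps^2\,\frac{1-x'}{x'}=\frac{x-t}x\cdot\eta^2\,\frac{1-x}x. \]
This is \eqref{eq:flow}.
\end{remark}

\subsection{A nilpotent example}

Let $a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $A_n$ be block diagonal with blocks $a$, and with one zero block if $n$ is odd. Then $\mu_a=\delta_0$, and the polynomial \eqref{eq:detmodel} satisfies $P_n(z,0)=z^n$. Ordinary differentiation leaves all of these roots at the origin. The operator $D_k$ behaves differently. We have
\[ u_a(z,w)=\tfrac14\log\big((|z|^2+|w|^2)^2+|w|^2\big). \]
For $|z|^2<1/8$ and $r$ near $|z|>0$, maximizing the quadratic in \eqref{eq:hemisphere} gives
\[ m_a((z,0),r)=\frac14\log\left(\frac{(|z|^2+r^2)^2}{1-4|z|^2}+r^2\right). \]
For $t=1/2$ the infimum defining $W_t$ is attained at $r=|z|$, and
\[ W_{1/2}(z,0)=-\tfrac14\log(1-4|z|^2). \]
By Theorem \ref{thm:matrix} and \eqref{eq:formula}, the empirical root distribution of $z\mapsto(D_{\lceil n/2\rceil}P_n)(z/2,0)$ converges almost surely to the rotationally invariant law with radial distribution function
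\[ \frac{\rho^2}{1-\rho^2},\qquad0\le\rho\le\frac1{\sqrt2}. \]
This is the Brown measure of the sum of two free copies of $a$.

\appendix

\section{Plurisubharmonic functions}

\begin{lemma}\label{lem:psh}
Let $f_n$ be plurisubharmonic functions on $\C^d$.
\begin{enumerate}[(1)]
\item If the $f_n$ are locally uniformly bounded above, then either $f_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a plurisubharmonic function. If $f_n\to f$ in $\Lloc$ with $f$ plurisubharmonic, then $\limsup\max_Kf_n\le\max_Kf$ for every compact set $K$.
\item If $f_n\to f$ in $\Lloc$ with $f$ plurisubharmonic, then $\max_Bf_n\to\max_Bf$ for every closed ball $B$ of positive radius.
\item If the $f_n$ are locally uniformly bounded above and converge locally in measure to a function that is finite almost everywhere, then they converge in $\Lloc$.
\item If $f_n=\frac1n\log|P_n|$ with $\deg P_n\le n$, and the $f_n$ converge almost everywhere to a finite limit, then they converge in $\Lloc$.
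\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) consists of the compactness theorem and Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Hor}. It implies (3), since all subsequential limits coincide.

For (2), the sub-mean inequality gives $f(q')\le\liminf\max_Bf_n$ for every interior point $q'$ of $B$. The maximum of $f$ over a ball is convex in the logarithm of the radius, and hence continuous in the radius. So $\max_Bf\le\liminf\max_Bf_n$, and (1) gives the other inequality.

For (4), let $C_n$ be the maximum of $f_n$ on the unit ball. The maximum principle on complex lines gives $f_n(q)-C_n\le\log^+|q|$. By (1), the functions $f_n-C_n$ are relatively compact in $\Lloc$. Almost everywhere convergence of $f_n$ then forces $C_n$ to be bounded, and (3) applies.
\end{proof}

\end{document}
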